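\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit barriers for the non-local Fisher-KPP equation]{The front location in the non-local Fisher-KPP equation via explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penington showed that the front in the non-local Fisher-KPP equation lags behind $\sqrt2\,t$ by about $\frac{3}{2\sqrt2}\log t$ if the interaction kernel has a light tail, and by a power of $t$ if it has a heavy tail.
We give a short, self-contained proof of these results under their original hypotheses.
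For light tails it locates the front to within $O(1)$, a precision that Bouin, Henderson and Ryzhik obtained under more restrictive assumptions.
The proof compares the solution with explicit functions, using the maximum principle for the heat equation.
No Brownian path estimates, asymptotics for moving boundary problems or travelling waves are needed.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the initial value problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t u=\frac12\partial_x^2u+u(1-\phi*u), & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
where $\phi*u(t,x)=\int_\R\phi(\xi)u(t,x-\xi)\,d\xi$.
It describes a diffusing population whose members compete at a distance, with a strength given by $\phi$; see \cite{Britton}.
Our standing assumptions are that, for some $\eta,\sigma,L\in(0,\infty)$,
\begin{gather}
\phi\ge0,\qquad \textstyle\int_\R\phi=1,\qquad \phi\ge\eta\ \text{ a.e.\ on }(-\sigma,\sigma),\label{eq:phi}\\
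0\le u_0\le L,\qquad u_0=0\ \text{ on }[L,\infty),\qquad u_0\text{ is not a.e.\ zero}.\label{eq:u0}
\end{gather}

For the local equation, in which $\phi*u$ is replaced by $u$, Bramson \cite{Bramson} proved that the front stays within a bounded distance of
\[
m(t):=\sqrt2\,t-c\log t,\qquad c:=\tfrac{3}{2\sqrt2}.
\]
Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} later derived this from the linearised equation with a Dirichlet condition on a moving boundary.
Both proofs compare solutions of the nonlinear equation, which is not possible for \eqref{eq:main}.

Hamel and Ryzhik \cite{HR} proved that solutions of \eqref{eq:main} are bounded and spread at speed $\sqrt2$.
The next term in the front location was found by Penington \cite{Pen}, and depends on the exponent $\alpha$ in the condition
\begin{equation}\label{eq:tail}
\int_r^\infty\phi(\xi)\,d\xi\le r^{-\alpha}\quad\text{for all sufficiently large }r. \tag{T$_\alpha$}
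\end{equation}
Her proof applies the Feynman-Kac formula together with estimates from \cite{Bramson} on entropic repulsion for Brownian bridges, and estimates for Brownian motion in curved tubes.
For $\alpha>2$ it has three stages: a rough lower bound, an upper bound, and a refined lower bound.

Independently, Bouin, Henderson and Ryzhik \cite{BHR} obtained sharper error terms, and also treated $\alpha=2$.
They assume that $\phi$ is even, continuous and bounded, and that $u_0\le1$ and $\liminf_{x\to-\infty}u_0(x)>0$.
They use a Harnack inequality to pass to a local equation with a logarithmic nonlinearity, analyse linear problems with moving Dirichlet boundaries, and carry the resulting bounds back to the front with a travelling wave.

Our purpose is to replace these arguments by a few direct computations.

\subsection{Main results}

Let $u$ solve \eqref{eq:main}, and assume \eqref{eq:phi} and \eqref{eq:u0}.
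The constant $m^*>0$ below is the one provided by Lemma~\ref{lem:small}.
We start with light tails.

\begin{thm}\label{thm:light}
If \eqref{eq:tail} holds for some $\alpha>2$, then there are $A,C<\infty$ such that, for all large $t$,
\[
u(t,x)\ge m^*\quad\forall x\in[0,m(t)-A],\qquad\text{and}\qquad u(t,x)\le Ce^{-(x-m(t))}\quad\forall x\in\R.
\]
\end{thm}

This contains \cite[Theorem~1.2]{Pen}, which states that $u$ is bounded away from zero on $[0,m(t)-A(\log\log t)^3]$ and tends to zero uniformly on $[m(t)+10\log\log t,\infty)$.

For heavy tails, that is for $\alpha\in(0,2)$, put
\begin{equation}\label{eq:exponents}
\gamma=\frac{2}{2+\alpha},\qquad \beta=\frac{2-\alpha}{2+\alpha},\qquad\text{so that}\qquad \beta=1-\alpha\gamma=2\gamma-1<\gamma<1.
\end{equation}

\begin{thm}\label{thm:heavylower}
If \eqref{eq:tail} holds with $\alpha\in(0,2)$, then there is $A<\infty$ such that, for all large $t$, we have $u(t,x)\ge m^*$ for every $x\in[0,\sqrt2\,t-At^\beta]$.
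\end{thm}

\begin{thm}\label{thm:heavyupper}
Let $\alpha\in(0,2)$ and $K<\infty$. If $(\mathrm T_{\alpha/2})$ holds and $\int_r^{Kr}\phi\ge r^{-\alpha}$ for all large $r$, then for some $\kappa>0$,
\[
\lim_{t\to\infty}\ \sup_{x\ge\sqrt2t-\kappa t^\beta}u(t,x)=0.
\]
\end{thm}

\begin{thm}\label{thm:heavyweak}
Let $\alpha\in(0,2)$ and $K<\infty$. If $\int_r^{Kr}\phi\ge r^{-\alpha}$ for an unbounded set of $r>0$, then for every $b<\beta$,
\[
\liminf_{t\to\infty}\ \inf_{x\in[0,\sqrt2t-t^b]}u(t,x)=0.
\]
\end{thm}

These imply Theorems~1.3, 1.4 and~1.5 of \cite{Pen} respectively.
The first two of those results have $t^{\beta+\epsilon}$ and $t^{\beta-\epsilon}$ in place of $At^\beta$ and $\kappa t^\beta$.
The sharper scales in Theorems~\ref{thm:light}--\ref{thm:heavyupper} appear in \cite{BHR}, under the assumptions made there.

\subsection{Outline of the article}

The argument has three steps.
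First, an explicit supersolution of the linearised equation shows that $u(t,m(t)+z)\le Ce^{-z}$, whatever the tail of $\phi$.
Under \eqref{eq:tail} it follows that $\phi*u(t,m(t)+z)\le Cz^{-\alpha}$, so from then on $\phi*u$ is just a potential of known size in a linear equation.
Second, an explicit subsolution of that linear equation bounds $u$ from below near the front.
Third, a lower bound at one place and time persists at that place for all later times.
The barriers in the first two steps are all of the form
\[
z\exp\Big(-\sqrt2\,z-\frac{z^2}{2s(t)}+G(z)+H(t)\Big),
\]
and one identity serves to check them all.
Section~\ref{sec:prel} contains this identity and the third step.
Light tails are treated in Section~\ref{sec:light} and heavy tails in Section~\ref{sec:heavy}.

Several ideas come from earlier work.
Using an upper bound on $u$ to control $\phi*u$, and then letting a small lower bound grow and persist, is the strategy of \cite{Pen}.
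The profile $ze^{-\sqrt2z-z^2/(2t)}$ underlies \cite{HNRR}.
Explicit variants of it, glued to travelling waves, were used for local equations by Giletti \cite{Gil}, and by Bouin and Henderson \cite{BH} for an inverse-square potential.
Our choice of $G$ for heavy tails has the form of the travelling wave tails found in \cite{BH}.
Proposition~\ref{prop:bounded} and the use of a local average to prove it are due to \cite{HR}.
Inequality \eqref{eq:harnack} is a special case of the Harnack inequality of \cite{BHR}, used here only qualitatively, and the cosine subsolution in Lemma~\ref{lem:persist} is classical.
Proposition~\ref{prop:heavyupper} is a version of a proposition in \cite[Section~4]{Pen}, proved with an exponential supersolution as in \cite{BHR}.
What we add is the choice of barriers that are valid on the whole half-line ahead of the front, so that no asymptotic analysis or gluing is required.

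\subsection{Notation and main tools}

The letters $C$ and $\delta$ denote positive finite constants that do not depend on $t$ or $x$ and may change from line to line.
We write
\[
\cL=\partial_t-\tfrac12\partial_x^2-1,\qquad\text{so that}\qquad \cL u=-(\phi*u)u\le0,
\]
and $P_tf(x)=\mathbb E f(x+\sqrt t\,Z)$, where $Z$ is a standard normal random variable.

We take for granted the standard existence theory (see \cite[Section~3]{HR}): $u$ is smooth for $t>0$ and $0\le u\le Le^t$.
Comparison with the heat equation gives, for $0\le t_0<t$,
\begin{equation}\label{eq:heat}
e^{-M(t-t_0)}P_{t-t_0}u(t_0,\cdot)\le u(t,\cdot)\le e^{t-t_0}P_{t-t_0}u(t_0,\cdot),
\end{equation}
where $M$ is any upper bound for $u$ on $[0,t]\times\R$.
Take $t_0=0$ and use \eqref{eq:u0} and the bound $\mathbb P(Z>r)\le e^{-r^2/2}$ for $r\ge0$. This yields
\begin{equation}\label{eq:gauss}
u(t,\sqrt2\,t+L+y)\le Le^{-\sqrt2y-y^2/(2t)}\qquad\text{for }t>0,\ y\ge-\sqrt2\,t.
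\end{equation}
Since $u_0$ has positive mass on some interval $[-R,R]$, we also get $u(2,x)\ge\delta e^{-(|x|+R)^2/4}$.
In particular,
\begin{equation}\label{eq:time2}
u(2,x)\ge\delta e^{-x^2/3}\quad\forall x\in\R,\qquad u(2,x)\le Ce^{-x^2/5}\quad\forall x\ge0.
\end{equation}

Our main tool is the following familiar form of the maximum principle.

\begin{lem}\label{lem:mp}
Let $D=\{(t,x):t_0<t\le t_1,\ x_-(t)<x<x_+(t)\}$, where $t_0\ge0$ and each of $x_-<x_+$ is continuous or identically infinite.
Let $h$ be continuous and bounded above on $\overline D$, and smooth in $D$.
If $h\le0$ on $\overline D\setminus D$, and $\cL h\le0$ at every point of $D$ where $h>0$, then $h\le0$ in $D$.
\end{lem}

\begin{proof}
Otherwise, for small $\epsilon>0$, the function $\tilde h=e^{-t}h-\epsilon(x^2+2t)$ has a positive maximum at a point of $D$.
At that point $h>0$ and $0\le\partial_t\tilde h-\frac12\partial_x^2\tilde h=e^{-t}\cL h-\epsilon<0$.
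\end{proof}

When we apply the lemma on an unbounded time interval, it is understood that $t_1$ is finite but arbitrary.

\section{Preliminary results}\label{sec:prel}

Nothing in this section depends on the tail of $\phi$.

\begin{prop}\label{prop:bounded}
There is $M<\infty$ such that $u\le M$ on $[0,\infty)\times\R$.
\end{prop}

\begin{proof}
Let $I=(x-\sigma/2,x+\sigma/2)$ and $v(t,x)=\int_Iu(t,y)\,dy$.
By \eqref{eq:phi}, $\phi*u(t,y)\ge\eta v(t,x)$ for every $y\in I$.
Integrating \eqref{eq:main} over $I$ therefore gives
\[
\partial_tv-\tfrac12\partial_x^2v\le v-\eta v^2.
\]
Let $V=\max(\sigma eL,1/\eta)$. Lemma~\ref{lem:mp}, applied to $v-V$, shows that $v\le V$ for $t\ge1$.
Splitting $\R$ into intervals of length $\sigma$ and using \eqref{eq:heat}, we get $u(t+1,\cdot)\le eP_1u(t,\cdot)\le CV$ for $t\ge1$.
For $t\le2$ we have $u\le e^2L$.
\end{proof}

The next lemma says that competition is weak wherever $u$ is small.

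\begin{lem}\label{lem:small}
There is $m^*\in(0,\frac12]$ such that if $t\ge1$ and $u(t,x)\le2m^*$, then $\phi*u(t,x)\le\frac14$.
\end{lem}

\begin{proof}
Let $f=u(t-1,\cdot)$, so that $0\le f\le M$. By the Cauchy-Schwarz inequality,
\[
P_1f(x+y)=\mathbb E\big[f(x+Z)e^{yZ-y^2/2}\big]\le e^{y^2/2}\big(MP_1f(x)\big)^{1/2}.
\]
Combined with \eqref{eq:heat}, this gives
\begin{equation}\label{eq:harnack}
u(t,x+y)\le Ce^{y^2/2}u(t,x)^{1/2}.
\end{equation}
So $u(t,x)\le\epsilon$ implies $\phi*u(t,x)\le\int_\R\phi(\xi)\min(M,Ce^{\xi^2/2}\epsilon^{1/2})\,d\xi$.
By dominated convergence, the integral tends to $0$ as $\epsilon\to0$.
\end{proof}

As a result, it is enough to bound $u$ from below along a single curve.

\begin{lem}\label{lem:persist}
Let $Y:[2,\infty)\to\R$ be continuous, and let $d:[2,\infty)\to[0,\infty)$ be non-decreasing with $d(t)=o(t)$.
Suppose that $u(t,x)\ge e^{-d(t)}$ whenever $t\ge2$ and $|x-Y(t)|\le2$.
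Then for all large $t$,
\[
u(t,x)\ge m^*\qquad\forall x\in[0,Y(t-4d(t))].
\]
\end{lem}

\begin{proof}
We claim that for $t_0\ge2$, $d_0\ge0$ and $x_0\in\R$,
\begin{equation}\label{eq:claim}
u(t_0,\cdot)\ge e^{-d_0}\text{ on }[x_0-2,x_0+2]\quad\Longrightarrow\quad u(t,x_0)\ge m^*\quad\forall t\ge t_0+4d_0.
\end{equation}
Put $\rho(t)=2m^*/(1+e^{d_0-(t-t_0)/4})$, and note that $\rho(t_0)\le e^{-d_0}$, $\rho\le2m^*$ and $\rho'\le\rho/4$.
On $\{t\ge t_0,\ |x-x_0|\le\pi/2\}$, the function $h=\rho(t)\cos(x-x_0)-u$ is non-positive on the parabolic boundary.
Where $h>0$ we have $u<2m^*$, so Lemma~\ref{lem:small} gives
\[
\cL h=(\rho'-\tfrac12\rho)\cos(x-x_0)+(\phi*u)u\le-\tfrac14h<0.
\]
Lemma~\ref{lem:mp} now shows that $u(t,x_0)\ge\rho(t)$, which proves \eqref{eq:claim}.

If $Y(2)\le x_0\le Y(t-4d(t))$, then $x_0=Y(t_0)$ for some $t_0\in[2,t-4d(t)]$, and \eqref{eq:claim} applies with $d_0=d(t_0)\le d(t)$.
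If $0\le x_0\le Y(2)$, then by \eqref{eq:time2} it applies with $t_0=2$ and a constant $d_0$ that does not depend on $x_0$.
\end{proof}

We now introduce the barriers.
Take a constant $a\ge0$, smooth functions $s>0$ and $H$ on $[2,\infty)$, and a smooth function $G$ on $(0,\infty)$, and write $g=G'$.
For $t\ge2$ and $z:=x-\sqrt2\,t+a\log t>0$, define
\begin{equation}\label{eq:U}
U(t,x)=z\exp\Big(-\sqrt2\,z-\frac{z^2}{2s(t)}+G(z)+H(t)\Big).
\end{equation}

\begin{lem}\label{lem:barrier}
On $\{t\ge2,\ z>0\}$,
\begin{equation}\label{eq:identity}
\frac{\cL U}{U}=H'+\frac{3}{2s}-\frac{\sqrt2\,a}{t}+(s'-1)\frac{z^2}{2s^2}
+\frac at\Big(\frac1z-\frac zs+g\Big)+\frac{gz}{s}-\frac gz-\frac{g'+g^2}{2}.
\end{equation}
If in addition $s(2)=1$, $G(z)\le C(1+z)$ and $\cL U+(\phi*u)U\le0$ on this set, then $u\ge\delta U$ on this set for some $\delta>0$.
\end{lem}

\begin{proof}
Write $U=e^{-\sqrt2z}W(t,z)$. Then
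\[
e^{\sqrt2z}\cL U=W_t-\tfrac12W_{zz}+\frac at\big(W_z-\sqrt2\,W\big).
\]
With $q=g-z/s$, we have
\[
\frac{W_t}{W}=H'+\frac{s'z^2}{2s^2},\qquad \frac{W_z}{W}=\frac1z+q,\qquad
\frac{W_{zz}}{W}=\frac{2q}{z}+q_z+q^2=\frac{2g}{z}-\frac3s+g'+\Big(g-\frac zs\Big)^2,
\]
and \eqref{eq:identity} follows.

Under the additional hypotheses, $U$ extends continuously by $0$ to $z=0$ and is bounded on bounded time intervals.
Also $U(2,x)\le Cze^{Cz-z^2/2}\le Ce^{-x^2/3}$, so by \eqref{eq:time2} we can choose $\delta>0$ such that $h=\delta U-u$ is non-positive at $t=2$.
Since $h\le0$ at $z=0$ and $\cL h\le-(\phi*u)h$, Lemma~\ref{lem:mp} gives $h\le0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:light}}\label{sec:light}

In what follows we use that $\sqrt2\,c=\frac32$ and $c^2=\frac98$.
With $a=c$, $s=t$ and $G=H=0$, the right side of \eqref{eq:identity} reduces to $\frac ct(\frac1z-\frac zt)$, which is negative for $z>\sqrt t$.
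Slightly increasing the variance $s$, with a bounded correction $H$, removes this defect.
This gives the upper bound, which needs no assumption on the tail of $\phi$.

\begin{prop}\label{prop:upper}
For all $t\ge2$ and $z\in\R$, we have $u(t,m(t)+z)\le Ce^{-z}$.
\end{prop}

\begin{proof}
In \eqref{eq:U}, take
\[
a=c,\qquad s=t+\sqrt t,\qquad G=0,\qquad H=-6/\sqrt t.
\]
Then $H'=3t^{-3/2}$ and $\frac3{2s}-\frac3{2t}\ge-\frac32t^{-3/2}$.
Dropping the positive term $c/(tz)$ from \eqref{eq:identity}, we obtain
\[
\frac{\cL U}{U}\ge\frac{3}{2t^{3/2}}+\frac{z^2}{4s^2\sqrt t}-\frac{cz}{st}
=\frac1{\sqrt t}\bigg[\Big(\frac{z}{2s}-\frac{c}{\sqrt t}\Big)^2+\frac{\frac32-c^2}{t}\bigg]>0.
\]
We compare $u$ and $U$ on $\{t\ge2,\ z\ge1\}$.
At $z=1$, we have $U\ge e^{-8}$ and $u\le M$.
At $t=2$, we have $U\ge e^{-6-\sqrt2z-z^2/6}$, whereas $u\le Ce^{-z^2/5}$ by \eqref{eq:time2}, because $m(2)>0$.
Hence $u\le CU$ on the parabolic boundary, and by Lemma~\ref{lem:mp} throughout.
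It follows that $u\le Cze^{-\sqrt2z}\le Ce^{-z}$ for $z\ge1$.
For $z\le1$, use $u\le M$.
\end{proof}

\begin{cor}\label{cor:potential}
If \eqref{eq:tail} holds for some $\alpha>0$, then there is $C_0<\infty$ such that
\[
\phi*u(t,m(t)+z)\le C_0z^{-\alpha}\qquad\forall t\ge2,\ z>0.
\]
\end{cor}

\begin{proof}
Splitting the convolution at $\xi=z/2$ bounds the left side by $Ce^{-z/2}+M\int_{z/2}^\infty\phi$.
Since $\int_\R\phi=1$, condition \eqref{eq:tail} gives $\int_r^\infty\phi\le Cr^{-\alpha}$ for all $r>0$, and the result follows.
\end{proof}

For the lower bound, we choose $G$ so that the term $-g/z-g'/2$ in \eqref{eq:identity} absorbs this potential.
The condition $\alpha>2$ allows us to do so with $H$ bounded.

\begin{prop}\label{prop:lower}
If \eqref{eq:tail} holds for some $\alpha>2$, then there is $\delta>0$ such that $u(t,m(t)+z)\ge\delta$ for all $t\ge2$ and $z\in[1,5]$.
\end{prop}

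\begin{proof}
Decreasing $\alpha$ if necessary, we may assume that $\alpha=2+\epsilon$ with $\epsilon\in(0,\frac12]$.
Let $k=\max(1,8C_0)$, and in \eqref{eq:U} take
\[
a=c,\qquad s=t-1,\qquad G=-\frac k\epsilon z^{-\epsilon},\qquad H=\frac{32k}{\epsilon}t^{-\epsilon/2}.
\]
Then $g=kz^{-1-\epsilon}$, and for $t\ge2$ and $z>0$,
\[
\phi*u\le\frac{g}{8z},\qquad -\frac gz-\frac{g'}2=-\frac{1-\epsilon}{2}\,\frac gz\le-\frac{g}{4z},\qquad
\frac1s\le\frac2t,\qquad \frac3{2s}-\frac3{2t}\le\frac3{t^2}.
\]
Moreover $1/z\le g+gz$, as one sees by treating $z\le1$ and $z\ge1$ separately.
We insert these bounds into \eqref{eq:identity} and drop the negative term $-cz/(ts)$:
\begin{align*}
\frac{\cL U}{U}+\phi*u
&\le H'+\frac3{t^2}+\Big(\frac{2cg}{t}-\frac{g^2}{2}\Big)+\frac{(c+2)gz}{t}-\frac{g}{8z}\\
&\le H'+\frac6{t^2}+kz^{-\epsilon}\Big(\frac4t-\frac1{8z^2}\Big).
\end{align*}
In the second line we used $2cg/t-g^2/2\le2c^2/t^2\le3/t^2$ and $c\le2$.
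The last term is positive only if $z^2>t/32$, and then it is at most $4k\cdot32^{1/4}\,t^{-1-\epsilon/2}\le10kt^{-1-\epsilon/2}$.
Since $H'=-16kt^{-1-\epsilon/2}$, the whole expression is non-positive.
Lemma~\ref{lem:barrier} gives $u\ge\delta U$, and $U$ is bounded away from zero on $\{t\ge2,\ 1\le z\le5\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
The upper bound is Proposition~\ref{prop:upper}.
By Proposition~\ref{prop:lower}, we can apply Lemma~\ref{lem:persist} with $Y=m+3$ and a constant $d$.
Since $m(t-4d)\ge m(t)-4\sqrt2\,d$, the lower bound holds with $A=4\sqrt2\,d$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:heavylower}--\ref{thm:heavyweak}}\label{sec:heavy}

Let $\alpha\in(0,2)$, and let $\beta$ and $\gamma$ be as in \eqref{eq:exponents}.
The lower bound is proved as before, except that the potential is now absorbed by the term $-g^2/2$.

\begin{proof}[Proof of Theorem~\ref{thm:heavylower}]
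Let $k=\max(8,2\sqrt{C_0})$, and in \eqref{eq:U} take
\[
a=0,\qquad s=\frac t2,\qquad G=\frac{k}{1-\alpha/2}\,z^{1-\alpha/2},\qquad H=-\frac{k^2+3}{\beta}\,t^\beta.
\]
Then $g=kz^{-\alpha/2}$, so $-g/z-g'/2\le0$.
As $m(t)\le\sqrt2\,t$, Corollary~\ref{cor:potential} gives $\phi*u\le C_0z^{-\alpha}\le g^2/4$.
By \eqref{eq:identity},
\[
\frac{\cL U}{U}+\phi*u\le H'+\frac3t+Q,\qquad\text{where}\quad Q=\frac{2gz}{t}-\frac{z^2}{t^2}-\frac{g^2}{4}\le g^2.
\]
If $Q>0$, then $z/t>g/8\ge z^{-\alpha/2}$.
This means that $z>t^\gamma$, and hence $Q\le k^2t^{-\alpha\gamma}=k^2t^{\beta-1}$.
Since $H'=-(k^2+3)t^{\beta-1}$, we have $\cL U+(\phi*u)U\le0$ in all cases.

By Lemma~\ref{lem:barrier}, $u(t,\sqrt2\,t+z)\ge e^{-Ct^\beta}$ for $t\ge2$ and $z\in[1,5]$.
Lemma~\ref{lem:persist}, with $Y(t)=\sqrt2\,t+3$ and $d(t)=Ct^\beta$, now gives the theorem with $A=4\sqrt2\,C$.
\end{proof}

The two remaining theorems follow from one estimate, which expresses that the population behind the front suppresses growth ahead of it.

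\begin{prop}\label{prop:heavyupper}
Let $m_0>0$, $b<\gamma$ and $K<\infty$, and suppose that $u(t,\cdot)\ge m_0$ on $[0,\sqrt2\,t-t^b]$ for all large $t$.
Then there are $\kappa>0$ and $C<\infty$ with the following property.
If $T$ is large enough and $r=T^\gamma$ satisfies $\int_r^{Kr}\phi\ge r^{-\alpha}$, then
\[
u(T,x)\le Ce^{-\kappa T^\beta/2}\qquad\forall x\ge\sqrt2\,T-\kappa T^\beta.
\]
\end{prop}

\begin{proof}
Put $y=x-\sqrt2\,t-L$, and consider the region $\{T/2\le t\le T,\ |y|\le r/2\}$.
Let $T$ be large. Because $b<\gamma<1$, we have $x-\xi\in[0,\sqrt2\,t-t^b]$ for all $(t,x)$ in the region and all $\xi\in[r,Kr]$.
Thus $\phi*u\ge\mu:=m_0r^{-\alpha}$ in the region, and so $\cL u\le-\mu u$ there.
Define
\[
\bar u(t,x)=Le^{-\sqrt2y}\Big(e^{-\mu(t-T/2)}+e^{-r^2/(8T)}\Big).
\]
Since $\cL e^{-\sqrt2y}=0$, we have $\cL\bar u\ge-\mu\bar u$.
By \eqref{eq:gauss}, $u\le\bar u$ at $t=T/2$ and at $y=\pm r/2$.
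Lemma~\ref{lem:mp} gives $u\le\bar u$ in the whole region, and \eqref{eq:gauss} gives the same inequality for $y>r/2$.

By \eqref{eq:exponents}, $\mu T=m_0T^\beta$ and $r^2/T=T^\beta$.
With $\kappa=\min(m_0/4,1/16)$, we conclude that
\[
u(T,\sqrt2\,T+L+y)\le2Le^{-\sqrt2y-2\kappa T^\beta}\qquad\forall y\ge-r/2.
\]
For large $T$ this range includes all $y\ge-L-\kappa T^\beta$, because $\beta<\gamma$.
The result follows since $2-\sqrt2>\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavyupper}]
Choose $b$ with $\frac{4-\alpha}{4+\alpha}<b<\frac{2}{2+\alpha}$, which is possible because $(4-\alpha)(2+\alpha)=2(4+\alpha)-\alpha^2$.
Theorem~\ref{thm:heavylower}, with $\alpha/2$ in place of $\alpha$, verifies the hypothesis of Proposition~\ref{prop:heavyupper} with $m_0=m^*$.
The conclusion of the proposition then holds for all large $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavyweak}]
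Suppose that the limit inferior is positive for some $b<\beta$.
Then the hypothesis of Proposition~\ref{prop:heavyupper} holds for this $b$ and some $m_0>0$.
Choose $r_n\to\infty$ with $\int_{r_n}^{Kr_n}\phi\ge r_n^{-\alpha}$, and let $T_n=r_n^{1/\gamma}$.
For large $n$ we have $T_n^b\le\kappa T_n^\beta$, so
\[
m_0\le u(T_n,\sqrt2\,T_n-T_n^b)\le Ce^{-\kappa T_n^\beta/2}.
\]
The right side tends to zero, which is a contradiction.
\end{proof}

\end{document}
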